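\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lm}{\mathsf L}
\newcommand{\Rm}{\mathsf R}
\newcommand{\head}[1]{\vspace{0.3cm}\noindent{\bf #1}}
\begin{document}
\title{ON HEREDITARY RECURSION OPERATORS FROM LAX REPRESENTATION AND THEIR CLASSIFICATION IN 2+1 DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the bilocal recursion operators of the $2+1$ dimensional
equations with Lax operator $D^m+u_{m-2}D^{m-2}+\cdots+u_0-\partial_y$.
For every $m\ge2$ and every nontrivial flow they are exactly the rational
functions of one hereditary operator, given by the ansatz of G\"urses,
Karasu and Sokolov. In this sense the Fokas--Santini operator of the KP
equation is unique. The hereditary property follows from a criterion which
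needs no Hamiltonian structure and allows noncommuting fields. We verify the
criterion also for Toda-type lattices, for ordinary differential equations,
and for matrix Lax operators that are not polynomial in the spectral parameter.
\end{abstract}

\section{Introduction}

A large part of the theory of integrable systems deals with evolution equations
\begin{equation}
u_t=F(u) \label{ev}
\end{equation}
that can be written in the Lax form
\begin{equation}
L_t=[A,L]. \label{lax}
\end{equation}
A linear operator $\RR$ is a recursion operator \cite{olv} of (\ref{ev}) if
\begin{equation}
\RR'[F]=[F',\RR], \label{rec}
\end{equation}
where a prime denotes the Fr\'echet derivative. It is called hereditary, or
Nijenhuis, if the expression
\begin{equation}
H(w,v)=\RR'[\RR w]\,v-\RR\,\RR'[w]\,v \label{her}
\end{equation}
is symmetric in $v$ and $w$. This property makes the symmetries generated by
$\RR$ commute \cite{ff}.

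G\"urses, Karasu and Sokolov \cite{gks}, developing an idea of Symes
\cite{sym} and Adler \cite{adl}, showed how to compute $\RR$ from $L$ alone.
Two flows of the hierarchy are related by the ansatz
\begin{equation}
L_{\tilde\tau}={\cal P}\,L_\tau+[r,L], \label{gks}
\end{equation}
where $\cal P$ commutes with $L$, and the remainder $r$ is eliminated by
comparing coefficients. They treated scalar Lax operators and matrix ones
polynomial in the spectral parameter. They asked for extensions to other
dependences on this parameter, to $2+1$ dimensions, to Toda-type lattices and
to ordinary differential equations. The ansatz was later applied to lattices
by B{\l}aszak \cite{bla} and Wang \cite{w12}, to non-Abelian lattices by
Casati and Wang \cite{cw}, and to the Landau--Lifshitz equation by Demskoi and
Sokolov \cite{ds}. Recursion operators for ordinary differential equations on
associative algebras were studied by Mikhailov and Sokolov \cite{ms}.

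The hereditary property is usually deduced from a pair of compatible
Hamiltonian operators, or checked by a separate computation for each equation
\cite{sch,cmw,pw}. There are also two more general approaches. Magri, Morosi
and Ragnisco \cite{mmr} obtain hereditary operators by reduction of simple
ones. Zhang and Chen \cite{zc} derive the property from the zero curvature
representation, for discrete spectral problems with commuting fields.

The situation in $2+1$ dimensions is different. Zakharov and Konopelchenko
\cite{zk} proved that the Kadomtsev--Petviashvili (KP) equation has no regular
recursion operator of the usual kind. Konopelchenko and Dubrovsky \cite{kd}
developed a bilocal approach, in which one variable is doubled, for scalar
spectral problems of any order. Fokas and Santini \cite{sf} found hereditary
bilocal recursion operators for the KP and Davey--Stewartson equations.
Magri, Morosi and Tondo \cite{mmt} and Dorfman and Fokas \cite{df} explained
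the KP operator by letting the field take values in a ring of operators in $y$.
These works construct particular operators. As far as we know, the set of all
bilocal recursion operators has not been determined, even for the KP equation.

Our main result, Proposition 5, determines this set for every nontrivial flow of
\begin{equation}
L=D^m+u_{m-2}D^{m-2}+\cdots+u_0-\partial_y,\qquad m\ge2 . \label{zs}
\end{equation}
It is the field $\mathbb C(\RR)$, where $\RR$ is given by (\ref{gks}) with
${\cal P}=L$. We assume that the operators can be expanded in powers of the
fields and do not depend explicitly on the coordinates. No bound is put on
their order or on the nesting of their nonlocal terms. Thus the ansatz
(\ref{gks}) works for these equations and misses nothing. The proof uses
expansion in the fields, as in \cite{zk}, and an exact formula for the
interaction of three resonant waves.

Our second result is that the ansatz gives a hereditary recursion operator
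whenever it has a unique solution, whether or not the fields commute. The
argument is in the spirit of \cite{mmr,zc}. We prove existence and uniqueness
of the solution for classes of Lax operators in all four directions proposed
in \cite{gks}.

Section 2 contains the general criterion. Section 3 treats scalar Lax
operators over an associative algebra and their reductions, and Section 4
treats matrix Lax operators. Section 5 is devoted to $2+1$ dimensions. Two
further examples in $2+1$ dimensions are given in Appendices A and B.

\section{General scheme}

\subsection{Nonlocal operators}

Let $B$ be an associative algebra over $\mathbb C$ with unity. It carries a
derivation $D$ in the case of partial differential equations and an
automorphism $T$ in the case of lattices. The components of the field $u$
belong to $B$. We write $\Lm_a$ and $\Rm_a$ for left and right multiplication
by $a$, and $\ad_a=\Lm_a-\Rm_a$.

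To solve (\ref{gks}) one has to invert a few operators, such as $D$, $T^m-1$
or $2D+\ad_u$. We call them {\it pivots}. We let the components of a
{\it variation} of $u$ belong to a two-sided ideal $M\subset B$, invariant
under $D$ or $T^{\pm1}$, on which all pivots are bijective. Nonlocal operators
are then ordinary linear maps, and no constants of integration arise. The
standard choices are the following.

\begin{itemize}
\item $B$ consists of smooth matrix functions of $x$, or of matrix sequences,
and $M$ of those vanishing for $x\ll0$. A pivot is inverted by solving a
Cauchy problem. For instance $D^{-1}=\int_{-\infty}^x$.
\item $B=\bigoplus_{c\ge0}{\cal K}((\zeta^{-1}))\,e^{c\zeta x}$, where $\cal K$ is
a differential algebra, and $M$ is the part with $c>0$. An operator acts by
its symbol, so that our identities become identities of formal
pseudo-differential series.
\item If the pivot is $\ad_C$, then $B$ consists of block triangular matrices,
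$M$ of the strictly triangular ones, and the diagonal blocks of $C$ have
disjoint spectra.
\end{itemize}

A pivot $S$ that is bijective on $M$ stays bijective on $M[\epsilon]$ after
the substitution $u\to u+\epsilon w$, $\epsilon^2=0$. Hence an identity proved
for all such pairs $(B,M)$ may be differentiated, with
$(S^{-1})'=-S^{-1}S'S^{-1}$.

\subsection{A criterion for the hereditary property}

We need a form of (\ref{lax}) that also covers the equations
$L_t=AL-L\tilde A$. Let $\OO$ be a commutative algebra of functions of the
spectral parameter. Let $\mathfrak a$ be a Lie algebra over $\OO$ which acts
$\OO$-bilinearly on an $\OO$-module $\cal W$. The action is denoted by a dot.
Let $\mathfrak r\subset\mathfrak a$ be an ideal and an $\OO$-submodule. In the
applications it consists of the elements with coefficients in $M$.

A Lax operator is a map $u\mapsto L(u)\in\cal W$. We say that (\ref{ev}) has a
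Lax representation with this operator if
\begin{equation}
L'[F]=A\cdot L, \label{lax2}
\end{equation}
where $A=A(u)\in\mathfrak a$ and $A'[v]\in\mathfrak r$ for every variation $v$.
For $f\in\OO$ consider two conditions.

\begin{itemize}
\item[(C1)] There are linear maps $v\mapsto\RR_fv$ and
$v\mapsto r_v\in\mathfrak r$, depending differentiably on $u$, such that
$\RR_fv$ is a variation and
\begin{equation}
L'[\RR_fv]=f\,L'[v]+r_v\cdot L. \label{ans}
\end{equation}
\item[(C2)] If $v$ is a variation and $L'[v]\in\mathfrak r\cdot L$, then $v=0$.
\end{itemize}

\noindent
The first says that the ansatz can be solved, and the second that $\RR_fv$ is
unique.

\head{Proposition 1.} Under conditions (C1) and (C2) the operator $\RR_f$ is
hereditary, and it is a recursion operator of every equation (\ref{lax2}).
The functions satisfying (C1) form an algebra, on which
$\RR_{f+g}=\RR_f+\RR_g$ and $\RR_{fg}=\RR_f\RR_g$.

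\noindent
{\bf Proof:} The space $\mathfrak r\cdot L$ is an $\OO$-submodule of $\cal W$.
We write $\equiv$ for equality modulo this space. By (C2), two variations are
equal if their images under $L'$ are congruent. Since $L'[\RR_fv]\equiv fL'[v]$,
the last statement follows.

Put $\RR=\RR_f$. Differentiating (\ref{ans}) in a direction $w$ we get
\begin{equation}
L'[\RR'[w]v]\equiv fL''[w,v]-L''[w,\RR v]+r_v\cdot L'[w]. \label{dif}
\end{equation}
We use this formula in both terms of (\ref{her}). Since
$L'[\RR w]-fL'[w]=r_w\cdot L$, the result is
\begin{align*}
L'[H(w,v)]\equiv{}& fL''[\RR w,v]+fL''[w,\RR v]-L''[\RR w,\RR v]-f^2L''[w,v]\\
&+r_v\cdot(r_w\cdot L).
\end{align*}
The first line is symmetric in $v$ and $w$. Hence
\[
L'[H(w,v)-H(v,w)]\equiv[r_v,r_w]\cdot L\equiv0,
\]
and $\RR$ is hereditary.

Differentiating (\ref{lax2}) we get $L'[F'v]\equiv A\cdot L'[v]-L''[F,v]$.
Therefore
\[
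L'[F'\RR v-\RR F'v]\equiv A\cdot(r_v\cdot L)-L''[F,\RR v]+fL''[F,v].
\]
Here $A\cdot(r_v\cdot L)=[A,r_v]\cdot L+r_v\cdot L'[F]\equiv r_v\cdot L'[F]$.
We have obtained the right side of (\ref{dif}) with $w=F$, which proves
(\ref{rec}). \hfill$\Box$

\section{Scalar Lax representations}

\subsection{Gel'fand--Dikii systems, lattices and ordinary differential equations}

Consider the following operators with coefficients in $B$:
\begin{align}
L&=D^m+u_{m-2}D^{m-2}+\cdots+u_0, && m\ge2, \label{La}\\
L&=T^m+u_{m-1}T^{m-1}+\cdots+u_{-k}T^{-k}, && m,k\ge1, \label{Lb}\\
L&=Cz^m+u_{m-1}z^{m-1}+\cdots+u_0, && m\ge1. \label{Lc}
\end{align}
In (\ref{Lb}) the coefficient $u_{-k}$ is invertible. In (\ref{Lc}) the element
$C\in B$ is fixed and $z$ is central. Let $\DD$ be the algebra of differential
operators, of difference operators, or of polynomials in $z$, respectively.
Let $\DD_M$ be its ideal of elements with coefficients in $M$. We identify a
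variation $v$ with the operator $X=L'[v]$. The pivots are
\begin{itemize}
\item $D$ for (\ref{La});
\item $T^m-1$ and $S_j=\Rm_{T^j(u_{-k})}-\Lm_{u_{-k}}T^{-k}$, $j\in\mathbb Z$, for (\ref{Lb});
\item $\ad_C$ for (\ref{Lc}).
\end{itemize}

\head{Proposition 2.} In each of the three cases, for every $Z\in\DD_M$ there
is a unique $r\in\DD_M$ such that $Z+[r,L]$ is a variation. The operator on
variations defined by
\begin{equation}
\RR X=LX+[r,L] \label{R}
\end{equation}
is hereditary. It is a recursion operator of every equation (\ref{lax}) with
$A\in\DD$ and $A'[v]\in\DD_M$.

\noindent
{\bf Proof:} For (\ref{La}) and (\ref{Lc}) we have
\begin{equation}
[aD^j,L]=-m\,a_xD^{j+m-1}+\cdots,\qquad [az^j,L]=-[C,a]\,z^{j+m}+\cdots, \label{lead}
\end{equation}
where dots stand for lower terms. Taking $j\ge0$ we remove, starting from the
top, all terms of $Z$ that a variation cannot have. If $r\ne0$, its leading
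term produces such a term in $[r,L]$. Hence $r$ is unique.

For (\ref{Lb}) we have
\begin{equation}
[aT^j,L]=\big((1-T^m)a\big)\,T^{j+m}+\cdots+(S_ja)\,T^{j-k}. \label{lead2}
\end{equation}
The commutators with $j\ge0$ remove the terms of degree $\ge m$ and create none
of degree $<-k$. Those with $j<0$ remove the terms of degree $<-k$ and create
none of degree $\ge m$. A nonzero $r$ has either a highest term with $j\ge0$ or
a lowest term with $j<0$, so uniqueness follows again.

We now apply Proposition 1 to the Lax operator $L-\lambda$, with
\begin{equation}
\OO=\mathbb C[\lambda],\quad {\cal W}=\DD[\lambda],\quad
\mathfrak a=\DD[\lambda]\oplus\DD[\lambda],\quad (a,b)\cdot P=aP-Pb. \label{lr}
\end{equation}
Equation (\ref{lax}) has the form (\ref{lax2}) with the pair $(A,A)$. Formula
(\ref{R}) reads $\RR X=\lambda X+(r,r-X)\cdot(L-\lambda)$, which is (C1) for
$f=\lambda$.

To check (C2), let a variation $X$ be equal to $a(L-\lambda)-(L-\lambda)b$,
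where $a,b\in\DD_M[\lambda]$. Apply the linear map
$\sigma(\sum c_i\lambda^i)=\sum c_iL^i$. It kills $a(L-\lambda)$ and gives
$X=[\sigma(b),L]$. The uniqueness of $r$ for $Z=0$ shows that $X=0$.
\hfill$\Box$

\head{Remark 1:} The space $[\DD_M,L]$ is invariant under multiplication by $L$
on either side, and it contains $LX-XL$. Hence $\RR^jX$ is the variation
congruent to $L^jX$, or to $XL^j$, modulo this space.

\head{Example 1. Non-Abelian KdV equation.} Let $L=D^2+V$ and $r=aD+b$. The
coefficients of $D^2$ and $D$ in (\ref{R}) give
\[
a=\tfrac12D^{-1}X,\qquad b=\tfrac34X-\tfrac14D^{-1}[V,D^{-1}X].
\]
The remaining coefficient gives the operator known from \cite{df,os}:
\begin{equation}
4\RR=D^2+2(\Lm_V+\Rm_V)+(\Lm_{V_x}+\Rm_{V_x})D^{-1}+(\ad_VD^{-1})^2 . \label{kdv}
\end{equation}

\head{Example 2. Non-Abelian top.} The equations $u_t=[C,u^n]$ (see \cite{ms})
have the Lax pairs $L=Cz+u$, $A=z^{-1}(L^n-u^n)$. Here $r=C\ad_C^{-1}X$, and
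\[
\RR=(\Lm_C\Rm_u-\Lm_u\Rm_C)\,\ad_C^{-1}
\]
is their hereditary recursion operator.

\subsection{Reductions}

Condition (C2) remains true when the fields are restricted to an affine
subspace. Therefore, if some power $\RR^\kappa$ preserves the variations of the
restricted fields, Proposition 1 applies with $f=\lambda^\kappa$. Then
$\RR^\kappa$ is a hereditary recursion operator of the reduced equations.

For example, let $*$ be a linear anti-involution of $B$ which commutes with the
derivation and preserves $M$. Extend it to operators by $D^*=-D$, and impose on
(\ref{La}) the condition $L^*=\varepsilon L$, $\varepsilon=(-1)^m$. Taking
adjoints in (\ref{R}) we get
\[
(\RR X)^*=\varepsilon\,(LX^*+[X^*-r^*,L])=\varepsilon\,\RR(X^*).
\]
So we may take $\kappa=1$ in the symmetric case and $\kappa=2$ in the
skew-symmetric case. These are the powers used in \cite{gks} for commuting fields.

\head{Example 3. Non-Abelian Bogoyavlensky lattices.} Write $u_{[j]}=T^j(u)$.
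The lattice
\[
u_t=\sum_{j=1}^p\,(u_{[j]}u-u\,u_{[-j]})
\]
has the Lax pair $L=T+uT^{-p}$, $A=T^{p+1}+u+u_{[1]}+\cdots+u_{[p]}$. This is a
reduction of (\ref{Lb}). Put
\[
S_j=\Rm_{u_{[j]}}-\Lm_uT^{-p},\qquad \tilde S_j=\Rm_{u_{[j]}}T-\Lm_uT^{-p}.
\]
By (\ref{lead2}), modulo $[\DD_M,L]$ we have
\[
(S_ja)\,T^{j-p}\equiv((T-1)a)\,T^{j+1},\qquad
((T-1)a)\,T^{j+1}L\equiv(\tilde S_{j+1}a)\,T^{j+1-p}.
\]
The second congruence follows from the first one with $j+1$ in place of $j$.
We multiply a variation $vT^{-p}$ by $L$ on the right $p+1$ times. At the first
$p$ steps we use both congruences with $j=0,\dots,p-1$, and at the last step
the second one with $j=-1$. The result is again a multiple of $T^{-p}$, and
\[
\RR^{p+1}=\tilde S_0\,(T-1)^{-1}\,\tilde S_pS_{p-1}^{-1}\cdots
\tilde S_2S_1^{-1}\,\tilde S_1S_0^{-1}.
\]
Recursion operators of this product form are due to Wang \cite{w12} for
commuting fields and to Casati and Wang \cite{cw} in the non-Abelian case.
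Proposition 1 adds that the product is hereditary for every $p$.

\section{Matrix Lax operators}

Let $\mathfrak g$ be a finite-dimensional Lie algebra and let $\mathfrak a_+$
be any subalgebra such that
\[
\mathfrak g((z))=\mathfrak a_+\oplus\mathfrak g[[z]].
\]
The sign $+$ denotes the projection onto $\mathfrak a_+$. A scalar series
$f(z)$ with $f\mathfrak a_+\subset\mathfrak a_+$ is called a multiplicator
(see \cite{ds}). Let $\OO$ be the algebra of multiplicators. Typically $z$ is a
local parameter on an algebraic curve, and $\OO$ contains the functions whose
only pole is at $z=0$. Consider
\begin{equation}
L=D+(z^{-1}S)_+=D+Sz^{-1}+U_0+U_1z+\cdots, \label{mat}
\end{equation}
where $S(x)$ lies on a fixed adjoint orbit on which
$\mathfrak g=\operatorname{Ker}\ad_S\oplus\operatorname{Im}\ad_S$. The fields
are local coordinates on this orbit, smooth in $x$. We take
$\mathfrak a=\mathfrak a_+\otimes C^\infty(\mathbb R)$, acting by commutators on
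${\cal W}=\mathfrak a\oplus\OO D$. The ideal $\mathfrak r$ consists of the
elements vanishing for $x\ll0$.

\head{Proposition 3.} For the operator (\ref{mat}), conditions (C1) and (C2)
hold for every multiplicator $f$. Hence $f\mapsto\RR_f$ maps $\OO$
homomorphically onto an algebra of hereditary recursion operators.

\noindent
{\bf Proof:} An element of $\mathfrak a_+$ is determined by its polar part,
which is arbitrary. The elements $L'[v]$ are those elements of $\mathfrak r$
which have at most a simple pole, with residue in $\operatorname{Im}\ad_S$. For
$r=\rho z^{-j}+\rho_1z^{1-j}+\cdots$, $j\ge1$, we have
\[
[r,L]=[\rho,S]\,z^{-j-1}-(\rho_x+[U_0,\rho]+[S,\rho_1])\,z^{-j}+\cdots .
\]
Let $\pi$ be the projection onto $\operatorname{Ker}\ad_S$ along
$\operatorname{Im}\ad_S$. The pivot $\nabla\rho=\pi(\rho_x+[U_0,\rho])$ is a
connection on the vector bundle $\operatorname{Ker}\ad_S$ over the line. It is
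therefore bijective on the sections vanishing for $x\ll0$, and its inverse
depends smoothly on parameters.

Take an element of $\mathfrak r$ with a pole of order $j\ge1$. Adding $[r,L]$
with a suitable $\rho\in\operatorname{Ker}\ad_S$, we bring its leading
coefficient into $\operatorname{Im}\ad_S$. If $j\ge2$, we then remove this
coefficient by an $r$ with a pole of order $j-1$. After finitely many steps we
reach an element $L'[\tilde v]$. Applied to $fL'[v]$, this proves (C1).

Suppose that $[r,L]=L'[v]$ and that $r\neq0$ has leading term $\rho z^{-j}$.
The coefficient of $z^{-j-1}$ gives $[\rho,S]=0$, and that of $z^{-j}$ gives
$\nabla\rho=0$. So $\rho=0$, a contradiction. This proves (C2). \hfill$\Box$

\head{Example 4. Landau--Lifshitz equation.} Here $\mathfrak g=so(3)$ and $\OO$
is the coordinate ring of an elliptic curve, generated by multiplicators of
orders 2 and 3. The two corresponding operators are written out in \cite{ds}.
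By Proposition 3 every polynomial in them is hereditary.

\head{Example 5. Non-Abelian modified KdV equation.} The same method applies to
Example 6 of \cite{gks}, where
\[
L=D+\lambda J+\begin{pmatrix}u&0\\0&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad u\in B.
\]
The algebra $\mathfrak a$ consists of the matrix polynomials in $\lambda$ with
diagonal even coefficients, off-diagonal odd coefficients, and constant term
of the form ${\rm diag}(*,0)$. Equation (\ref{ans}) with $f=\lambda^2$ is solved
in \cite{gks}, with the result
\[
\RR=-(D+\ad_u)(\Rm_u-D)(2D+\ad_u)^{-1}(D+\Lm_u)\,D\,(2D+\ad_u)^{-1}.
\]
Suppose that $[r,L]$ does not depend on $\lambda$ and that $r\in\mathfrak r$ has
leading term $r_j\lambda^j\ne0$. Then $[r_j,J]=0$, so $r_j=\rho J^j$ with
$\rho\in M$ and $j\ge1$. Multiply the coefficient of $\lambda^j$ in $[r,L]$ by
$J^j$ and add the diagonal entries. This gives $(2D+\ad_u)\rho=0$, so $\rho=0$.
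Hence (C2) holds and $\RR$ is hereditary.

\section{Equations in 2+1 dimensions}

\subsection{The recursion operator and the hierarchy}

Following \cite{mmt,df}, we regard $\partial=\partial_y$ as a part of the
coefficient $u_0$. Let $B$ contain elements $\partial$ and $y$, independent of
$x$, with $[\partial,y]=1$. Let $D$ be bijective on $M$, and let $u_i\in M$.
Then (\ref{zs}) is an operator of the form (\ref{La}).

For instance, $B$ may be generated by differential operators in $y$ with smooth
coefficients and by integral operators with smooth kernels $X(x,y_1,y_2)$ of
compact support in $y_1,y_2$. The ideal $M$ consists of the operators vanishing
for $x\ll0$. Write $\partial_i=\partial/\partial y_i$ and $s=\ad_y$. For a
function $u(x,y)$ we have on kernels
\begin{equation}
\Lm_u=u(x,y_1),\quad \Rm_u=u(x,y_2),\quad \Lm_\partial=\partial_1,\quad
\Rm_\partial=-\partial_2,\quad s=y_1-y_2. \label{ker}
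\end{equation}

The first formula in (\ref{lead}) holds for all integers $j$. Hence, on
pseudo-differential series with coefficients in $M$, commutation with $L$ maps
the series of order $\le j$ bijectively onto those of order $\le j+m-1$. The
operators $[D,L]$ and $[\partial,L]$ have order $\le m-2$. So there are unique
series
\[
Q=D+q_1D^{-1}+\cdots,\qquad \Delta=\partial+d_1D^{-1}+\cdots,\qquad q_i,d_i\in M,
\]
commuting with $L$. The series $Q^m-L-\Delta$ has coefficients in $M$ and
commutes with $L$, so $Q^m=L+\Delta$. The flows of the hierarchy are
\begin{equation}
L_{t_n}=F_n=[(Q^n)_+,L], \label{flow}
\end{equation}
where $+$ now denotes the differential part. The $q_i$ are built from the fields
by products, $D^{\pm1}$ and $\ad_\partial$. If the $u_i$ are functions of $x$ and
$y$, then so are the coefficients of $F_n$, and (\ref{flow}) are the usual
Zakharov--Shabat equations (see \cite{w06}). The flows $F_1=L_x$ and $F_m=L_y$
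are translations. We call the other flows with $n\ge2$ nontrivial.

\head{Proposition 4.} For every $m\ge2$ the operator (\ref{R}) is a hereditary
recursion operator of all equations (\ref{flow}). It satisfies $[s,\RR]=1$, and
\begin{equation}
F_{n+km}=\sum_{j=0}^k\binom kj\RR^{k-j}G_{j,n},\qquad
G_{j,n}=[(\Delta^jQ^n)_+,L],\quad 0\le n<m. \label{gen}
\end{equation}

\noindent
{\bf Proof:} The first statement is a case of Proposition 2. Since $[y,L]=1$,
applying $s$ to (\ref{R}) gives $s\RR X=X+L\,(sX)+[sr,L]$. Hence
$s\RR X=X+\RR sX$.

Let $\Phi$ be a polynomial in $Q$ and $L$ with constant coefficients. Its
negative part $\Phi_-$ has coefficients in $M$, so $[\Phi_+,L]=-[\Phi_-,L]$ is a
variation. As in \cite{gks}, the identity $(L\Phi)_+=L\Phi_++(L\Phi_-)_+$ shows
that $[(L\Phi)_+,L]=\RR[\Phi_+,L]$. It remains to expand
$Q^{n+km}=(L+\Delta)^kQ^n$. \hfill$\Box$

\vspace{0.3cm}

For all $j$ the seeds $G_{j,n}$ involve only the coefficients $q_i,d_i$ with $i<m$.

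\head{Example 6. KP equation.} Let $m=2$ and put $V=u-\partial$ in (\ref{kdv}).
Writing $u^\pm=u(x,y_1)\pm u(x,y_2)$, we get the operator of Fokas and Santini:
\[
4\RR=D^2+2(u^+-\partial_1+\partial_2)+u_x^+D^{-1}
+\big((u^--\partial_1-\partial_2)D^{-1}\big)^2 .
\]
Here $d_1=\frac12D^{-1}u_y$, and the seeds are
\[
G_{j,0}=[\partial^j,u],\qquad
G_{j,1}=\tfrac12(\partial^ju_x+u_x\partial^j)-\tfrac12\big[V,D^{-1}[\partial^j,u]\big].
\]
In this case (\ref{gen}) is the scheme of \cite{sf,mmt}. For instance,
\[
F_3=\RR G_{0,1}+G_{1,1}
=\tfrac14u_{xxx}+\tfrac34(u^2)_x+\tfrac34D^{-1}u_{yy}-\tfrac34[u,D^{-1}u_y].
\]
The last term vanishes for a scalar function $u$, but it contributes to the
action of $F_3'$ on kernels.

\subsection{Classification of bilocal recursion operators}

From now on the fields are scalar functions, and the variations are
\[
X=\sum_{i=0}^{m-2}X_i(x,y_1,y_2)\,D^i .
\]
We form expressions from $u_i(x,y_1)$, $u_i(x,y_2)$ and $X_i$ by taking linear
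combinations and products, and by applying rational functions of
$D,\partial_1,\partial_2$ with constant coefficients. As in the symbolic method
(see \cite{w06}), expressions are evaluated on sums of plane waves with generic
frequencies. We admit those which are defined there, and identify two of them
if their values agree.

A {\it bilocal operator} is a formal sum
\[
N=N_0+N_1+N_2+\cdots,
\]
where the $m-1$ components of $N_dX$ are such expressions, linear in $X$ and
homogeneous of degree $d$ in the fields. Bilocal operators form an algebra,
which contains $\RR$ and $F_n'$ by (\ref{ker}). An operator with $\det N_0\ne0$
is inverted in this algebra by the geometric series.

\head{Proposition 5.} Let $m\ge2$, $n\ge2$ and $n\ne m$. A bilocal operator $N$
satisfies
\begin{equation}
N'[F_n]=[F_n',N] \label{N}
\end{equation}
if and only if $N=f(\RR)$, where $f$ is a rational function with constant
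coefficients.

\noindent
{\bf Proof:} Put $A=(Q^n)_+$ and $\ell=F_n'=\ell_0+\ell_1+\cdots$, so that
\begin{equation}
\ell X=[A'[X],L]+[A,X]. \label{lin}
\end{equation}
We denote by $A_{\rm lin}(X)$ the value of $A'[X]$ at $u=0$.

\vspace{0.2cm}
\noindent
{\it Step 1. Linear waves.} For a wave $X=e^{\xi x+\eta_1y_1+\eta_2y_2}g(D)$ we
call the polynomial $g(z)$ its symbol. Put $\eta=\eta_1+\eta_2$ and
\[
h(z)=(z+\xi)^m-z^m-\eta,\qquad w(z)=(z+\xi)^n-z^n .
\]
The symbols of $[D^m-\partial,X]$ and $[D^n,X]$ are $hg$ and $wg$. By (\ref{lin}),
$\ell_0g=wg-h\rho$, where $\rho$ is the symbol of $A_{\rm lin}(X)$. Since
$\deg h=m-1$ and $\deg\ell_0g\le m-2$, the polynomials $\rho$ and $\ell_0g$ are
the quotient and the remainder of $wg$ on division by $h$. The same formulas give
the linear parts of $A$ and $F_n$ on a wave $e^{\xi x+\eta y}g(D)$ of the field.

For a generic frequency the roots $k$ of $h$ are simple. They give a basis of
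eigenvectors $g_k$, with quotients $\rho_k$:
\begin{equation}
g_k=\frac{h(z)}{z-k},\qquad \rho_k=\frac{w(z)-w(k)}{z-k},\qquad \ell_0g_k=w(k)\,g_k .
\label{eig}
\end{equation}
In the remainder of a polynomial $P$ modulo $h$, the coefficient of $g_k$ is
$P(k)/h'(k)$.

The pairs formed by a frequency and a root are parametrized by three numbers
$\alpha,\beta,\lambda$:
\[
k=\alpha,\qquad (\xi,\eta_1,\eta_2)=\nu(\alpha,\beta,\lambda)
=(\beta-\alpha,\ \beta^m-\lambda,\ \lambda-\alpha^m).
\]
Then $w(k)=\beta^n-\alpha^n$. The field-independent part $\RR_0$ of $\RR$ is
multiplication by $(z+\xi)^m-\eta_1$ modulo $h$, so
\begin{equation}
\RR_0\,g_\alpha=\lambda\,g_\alpha . \label{R0}
\end{equation}
In particular $f(\RR)$ is a bilocal operator for every rational $f$.

The operator $\RR$ satisfies (\ref{N}) on plane waves. To see this, apply
Proposition 4 with $M$ spanned by the differential operators in $y$ and the kernels
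that are exponential polynomials with $\operatorname{Re}\xi>0$. Kernels are
multiplied by differential operators according to (\ref{ker}), and the product of
two kernels is set to zero. The solutions of (\ref{N}) are closed under sums,
products and inverses, so every $f(\RR)$ is a solution. It remains to prove the
converse.

\vspace{0.2cm}
\noindent
{\it Step 2. A solution with $N_0=0$ is zero.} Let $N_d$, $d\ge1$, be its lowest
nonzero term. Evaluate the degree $d$ part of (\ref{N}) on one eigenwave $X$ and
$d$ eigenwaves of the field, and take a component in the basis (\ref{eig}). We find
that the corresponding component of $N_d$, multiplied by
\[
\omega_0+\omega_1+\cdots+\omega_d-\omega,
\]
is zero. Here $\omega_i$ are the eigenvalues of the incoming waves, and $\omega$ is an
eigenvalue at the sum of their frequencies. Locally each eigenvalue is an analytic
function of its pair $(\xi,\eta)$, with $\eta$-derivative $w'(k)/h'(k)$. This
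derivative is not constant, since $w'$ and $h'$ have different degrees $n-2$ and
$m-2$.

If the factor vanished identically, the $\eta$-derivatives of $\omega_0$ and
$\omega_1$ would both equal that of $\omega$. They depend on independent variables,
so they would be constant. Hence the factor is generically nonzero and $N_d=0$, a
contradiction.

\vspace{0.2cm}
\noindent
{\it Step 3. Three resonant waves.} Let $N$ be any solution. The degree zero part
of (\ref{N}) is $[\ell_0,N_0]=0$. On a wave $U$ of the field, the degree one part is
\begin{equation}
N_1(\ell_0U,X)+N_1(U,\ell_0X)-\ell_0N_1(U,X)=\ell_1(U,N_0X)-N_0\,\ell_1(U,X).
\label{one}
\end{equation}
The wave $U$ enters once through $u(x,y_1)$ and once through $u(x,y_2)$. The two
contributions have different frequencies, so (\ref{one}) holds for each of them.
Take generic $\alpha,\beta,\gamma,\lambda$ and consider two cases.

\begin{itemize}
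\item[(a)] $X$ has frequency $\nu(\alpha,\beta,\lambda)$. The wave $U$ has frequency
$(\gamma-\beta,\gamma^m-\beta^m)$ and enters through $u(x,y_1)$.
\item[(b)] $X$ has frequency $\nu(\beta,\gamma,\lambda)$. The wave $U$ has frequency
$(\beta-\alpha,\beta^m-\alpha^m)$ and enters through $u(x,y_2)$.
\end{itemize}

\noindent
In both cases the result has frequency $\nu(\alpha,\gamma,\lambda)$.

By the definition of a bilocal operator, each entry of $N_1$ is a finite sum of
products of three rational functions. These depend on the frequency of $U$, on that
of $X$, and on their sum, respectively. The same holds for $\ell_1$. In cases (a) and
(b) each of the three frequencies, taken by itself, is generic. Therefore all terms
of (\ref{one}) are finite there, and (\ref{one}) remains valid.

Among the waves $U$ and $X$, let $Y_1$ be the one with $x$-frequency $\beta-\alpha$
and $Y_2$ the other. Let $E_1,E_2,E_3$ be the eigenspaces of $\ell_0$ at the
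frequencies of $Y_1$, of $Y_2$ and of the result, with the eigenvalues
\[
\beta^n-\alpha^n,\qquad \gamma^n-\beta^n,\qquad \gamma^n-\alpha^n .
\]
Let $\Pi$ be the spectral projection onto $E_3$. It commutes with $N_0$. The third
eigenvalue is the sum of the first two. So for $Y_1\in E_1$ and $Y_2\in E_2$ the
projection $\Pi$ kills the left side of (\ref{one}), and
\begin{equation}
N_0\,\Gamma X=\Gamma N_0X,\qquad\mbox{where}\quad \Gamma X=\Pi\,\ell_1(U,X). \label{int}
\end{equation}

\vspace{0.2cm}
\noindent
{\it Step 4. Computation of $\Gamma$.} By (\ref{lin}), in both cases $\ell_1(U,X)$
equals
\begin{equation}
A_{\rm lin}(Y_2)\,Y_1-Y_2\,A_{\rm lin}(Y_1) \label{prod}
\end{equation}
plus a commutator with $D^m-\partial$. Introduce the polynomials
\begin{align*}
h_1&=(z+\beta-\alpha)^m-z^m-\beta^m+\alpha^m,\\
h_2&=(z+\gamma-\alpha)^m-(z+\beta-\alpha)^m-\gamma^m+\beta^m,\\
h_3&=h_1+h_2,
\end{align*}
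and define $p_1,p_2,p_3$ by the same formulas with $n$ in place of $m$. Let $K_i$ be
the set of common roots of $h_i$ and $p_i$. Each $K_i$ contains $\alpha$, and it
labels the basis (\ref{eig}) of $E_i$. For $E_2$ the label $k_2$ corresponds to the
root $k_2+\beta-\alpha$, because in (\ref{prod}) the symbols of the left factors are
evaluated at $z+\beta-\alpha$.

For the basis vectors $Y_1,Y_2$ with labels $k_1,k_2$, the symbol of (\ref{prod}) is
the polynomial
\begin{equation}
P(z)=\frac{p_2h_1-h_2p_1}{(z-k_1)(z-k_2)} . \label{P}
\end{equation}
The symbol of $\ell_1(U,X)$ is its remainder modulo $h_3$. So the component of
$\Gamma X$ with label $k_3\in K_3$ is $P(k_3)/h_3'(k_3)$.

The numerator of (\ref{P}) can be written in two other ways:
\[
p_2h_1-h_2p_1=p_3h_1-h_3p_1=p_2h_3-h_2p_3 .
\]
The second form is divisible by $(z-k_3)(z-k_1)$, so $P(k_3)=0$ if $k_3\ne k_2$. The
third form is divisible by $(z-k_3)(z-k_2)$, so $P(k_3)=0$ if $k_3\ne k_1$. For
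$k_1=k_2=k_3=\alpha$ we have $P(\alpha)=(p_2'h_1'-h_2'p_1')(\alpha)$, that is,
\[
P(\alpha)=mn\big[(\gamma^{n-1}-\beta^{n-1})(\beta^{m-1}-\alpha^{m-1})
-(\gamma^{m-1}-\beta^{m-1})(\beta^{n-1}-\alpha^{n-1})\big].
\]
This polynomial is not zero, since at $\beta=0$ the bracket equals
$\gamma^{m-1}\alpha^{n-1}-\gamma^{n-1}\alpha^{m-1}$.

Now let $U$ be the basis vector with label $\alpha$. We have shown that $\Gamma$ has
rank one. It sends the vector $X$ with label $\alpha$ to a nonzero multiple of
$g_\alpha\in E_3$, and it kills the other basis vectors.

\vspace{0.2cm}
\noindent
{\it Step 5. The form of $N_0$.} Let $\varphi(\alpha,\beta,\lambda)$ be the diagonal
entry of $N_0$ at the vector $g_\alpha$, for the frequency $\nu(\alpha,\beta,\lambda)$.
It is a rational function. Apply (\ref{int}) to the vector $X$ with label $\alpha$.
In cases (a) and (b) we get, at the frequency $\nu(\alpha,\gamma,\lambda)$,
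\[
N_0\,g_\alpha=\varphi(\alpha,\beta,\lambda)\,g_\alpha
\qquad\mbox{and}\qquad
N_0\,g_\alpha=\varphi(\beta,\gamma,\lambda)\,g_\alpha ,
\]
respectively. Hence
\[
\varphi(\alpha,\beta,\lambda)=\varphi(\alpha,\gamma,\lambda)=\varphi(\beta,\gamma,\lambda).
\]
So $\varphi=f(\lambda)$ is a rational function of $\lambda$ alone, and
$N_0g_\alpha=f(\lambda)g_\alpha$ is an identity of rational functions. It applies to
every root of $h$ at a generic frequency. By (\ref{R0}), $N_0=f(\RR_0)$. Step 2,
applied to $N-f(\RR)$, gives $N=f(\RR)$. \hfill$\Box$

\head{Remark 2:} Polynomial dependence on $s=y_1-y_2$ is easily included. The operator
$F_n'$ contains $\partial_1$ and $\partial_2$ only through $\partial_1+\partial_2$, so it
commutes with $s$. Hence a finite sum $\sum s^iN^{(i)}$ with bilocal $N^{(i)}$ satisfies
(\ref{N}) if and only if every $N^{(i)}$ does. The solutions are thus the sums
$\sum s^if_i(\RR)$. Since $[s,\RR]=1$, they form the algebra of ordinary differential
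operators with rational coefficients, with $\RR=\lambda$ and $s=d/d\lambda$.

\head{Remark 3:} Formula (\ref{gen}), like the scheme of \cite{sf,mmt}, uses infinitely
many seeds. No other bilocal recursion operator can avoid this. By Proposition 5 it
suffices to show that there is no nontrivial relation $\sum_{n\ge1}f_n(\RR)F_n=0$ with
polynomials $f_n$. Since $sF_n=0$, applying $s$ to such a relation differentiates all
the $f_n$. After several steps we would get a nontrivial relation with constant
coefficients. This is impossible, because the linear parts of the $F_n$ have the
linearly independent eigenvalues $\beta^n-\alpha^n$.

\section{Conclusion}

We have shown that the ansatz of \cite{gks} gives a hereditary recursion operator as
soon as it is uniquely solvable, and we have verified this condition for differential,
difference, polynomial and matrix Lax operators. For the scalar Zakharov--Shabat
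equations in $2+1$ dimensions the resulting operator generates the whole field of
bilocal recursion operators. We have not obtained such a classification for the
Davey--Stewartson system or for the system of Appendix B. Recursion operators with
general explicit dependence on the coordinates also remain to be described.

\section*{APPENDIX A}

Here we write out the operator of Section 5 for $m=3$.

\subsection*{A. Third order Lax operator.}

Let $L=D^3+uD+V$, where $V=v-\partial$, and let $X=X_1D+X_0$. By Remark 1 we may write
\[
\RR X=XL+[aD^2+bD+c,\,L]=\tilde X_1D+\tilde X_0 .
\]
The coefficients of $D^4$, $D^3$ and $D^2$ give
\begin{align*}
3a_x&=X_1,\\
3b_x&=X_0-3a_{xx}+[a,u],\\
3c_x&=X_1u-a_{xxx}+2au_x-ua_x+[a,V]-3b_{xx}+[b,u],
\end{align*}
and the remaining two give
\begin{align*}
\tilde X_1={}&X_1(u_x+V)+X_0u+a(u_{xx}+2V_x)-b_{xxx}+bu_x-ub_x\\
&+[b,V]-3c_{xx}+[c,u],\\
\tilde X_0={}&X_1V_x+X_0V+aV_{xx}+bV_x-c_{xxx}-uc_x+[c,V].
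\end{align*}
The bilocal form follows from (\ref{ker}).

Let $*$ be the transposition of operators in $y$, so that $\partial^*=-\partial$. For
$v=u_x/2$ we have $L^*=-L$, and then $Q^*=-Q$ by uniqueness. So the odd flows preserve
this reduction. They form the $2+1$ dimensional Kaup--Kupershmidt hierarchy. By
Section 3.2, $\RR^2$ is its hereditary recursion operator.

\section*{APPENDIX B}

Here we apply Proposition 1 to a representation that is not a commutator.

\subsection*{B. Two-dimensional Schr\"odinger operator.}

In the operator $(\partial+v)D+u$ replace $\partial$ by $\partial+\lambda$:
\[
L=(\lambda+V)D+u,\qquad V=\partial+v,\qquad u,v\in M .
\]
We use the action (\ref{lr}). The pivots are $D$ and $\ad_V$. For scalar $v$ they are
bijective if the coefficients and kernels in $M$ vanish for $x\ll0$ and for $y\ll0$
(for kernels, $y_1+y_2\ll0$). The kernels are now supported in strips
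$|y_1-y_2|\le{\rm const}$.

Commutation with ${\cal L}=V+uD^{-1}$ is an order preserving bijection on the series with
coefficients in $M$. So there is a unique series $Q=D+q_0+q_1D^{-1}+\cdots$, $q_i\in M$,
commuting with $\cal L$ (compare \cite{w06}). Put
\[
A=D\,(D^{-1}Q^n)_+,\qquad \tilde A=(D^{-1}Q^n)_+\,D .
\]
Then $AL-L\tilde A=[A-Q^n,{\cal L}]\,D$ is a differential operator of order $\le1$ which
does not depend on $\lambda$. Hence $L_t=AL-L\tilde A$ is an evolution system for $u$ and
$v$. For $n=3$, $v=0$ and scalar $u$ we have $q_0=0$ and $A=D^3+3Dq_1$. The system becomes
the nonsymmetric Novikov--Veselov equation (see \cite{da})
\[
u_t=u_{xxx}+3(q_1u)_x,\qquad q_{1,y}=u_x .
\]

For a variation $X=X_1D+X_0$ put $a=D^{-1}X_0$. Then
\begin{equation}
\RR X=\lambda X-X_1L+[a,L]=([a,V]-X_1V)\,D+[a,u]-X_1u-VX_0 , \label{nv}
\end{equation}
which proves (C1) for $f=\lambda$.

To prove (C2), note that the leading term of $L$ is $\lambda D$. So modulo
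$\DD_M[\lambda]L$ every element of $\DD_M[\lambda]$ has a unique normal form
$\sum_{i\ge1}b_iD^i+\sum_{j\ge0}c_j\lambda^j$. Reduction to this form raises neither the
degree in $D$ nor the degree in $\lambda$. Let a variation $X$ be equal to $eL-Lb$ with
$e,b\in\DD_M[\lambda]$. We may assume that $b$ is in normal form. Then $-X$ is the normal
form of $[L,b]$. The highest nonzero $b_i$ would contribute the term $[V,b_i]D^{i+1}$ to
it, so all $b_i$ vanish. The highest nonzero $c_j$ would then contribute
$c_{j,x}\lambda^{j+1}$, so all $c_j$ vanish. Hence $X=0$. By Proposition 1, (\ref{nv}) is a
hereditary recursion operator of all these systems for $u$ and $v$.

\end{document}
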